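# A short proof of the exp(Õ(log^{1/5} n)) bound for average-case trace reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein proved that a uniformly random $n$-bit string can be reconstructed from $\exp(O(\log^{1/5}n\,(\log\log n)^7))$ traces of any insertion-deletion channel. We give a short, self-contained proof. It needs no fine alignment of traces, no lower bound for polynomials on arcs, and no search over candidate strings. It also lowers the exponent $7$ to $4/5$ and gives running time $n^{1+o(1)}$ for all channel parameters.

## 1. Introduction

Fix $q,q'\in[0,1)$. Before each bit of its input, the *insertion-deletion channel* independently inserts $G$ uniform random bits, where $\Pr[G=j]=(1-q')(q')^j$. It then deletes each bit of the resulting string independently with probability $q$. The output is a *trace*.

**Theorem.** *For all $q,q'\in[0,1)$ there are a constant $M$ and a randomized algorithm that recovers a uniformly random $n$-bit string, with probability $1-O(1/n)$, from*
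$$\left\lceil\exp\!\big(M(\log n)^{1/5}(\log\log n)^{4/5}\big)\right\rceil$$
*independent traces, in time $n^{1+o(1)}$.*

### Previous results

Following Peres and Zhai [9], Holden, Pemantle, Peres and Zhai [6] reconstructed random strings from $\exp(O(\log^{1/3}n))$ traces. Chase [3] reconstructed arbitrary strings from $\exp(O(n^{1/5}\log^5n))$ traces of the deletion channel. Rubinstein [11, Theorem 1.1] extended and combined these two proofs. He obtained the theorem above with $(\log\log n)^7$ and success probability $1-o(1)$, in time $n^{1+o(1)}$ for $q<1/2$ and polynomial time otherwise. The later paper [12] simplifies one ingredient, the estimation of subword statistics.

Burudgunte, Valiant and Wang [2] recently proved a quasipolynomial worst-case sample bound by a multiscale argument. Their theorem concerns the deletion channel and leaves efficient reconstruction open. They list [11] as the best average-case bound.

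### What is new

The contribution is the proof, which makes three simplifications.

1. **No fine alignment.** The algorithms of [6, 11] locate a position accurately in a small fraction of the traces. They must then control false matches and residual shifts. We align all traces crudely and estimate a sum over *all* nearby occurrences of a marker word. When the marker occurs only once, this sum has a single term, anchored at exactly the right place.

2. **A threshold test.** We replace Chase's lower bound for sparse polynomials on arcs, and the enumeration of candidates, by one observation. A sparse $0/1$ power series, evaluated at a suitable real point, is at least $1$ if its constant term is $1$, and noticeably below $1$ otherwise.

3. **One channel identity.** Identity (3) below handles insertions and deletions together. It replaces the character expansion and multivariate numerical differentiation of [11].

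We use no result from the trace reconstruction literature, but we do borrow ideas:

- Bit-by-bit recovery, alignment by correlation, and considering many short anchors come from [6, 9].
- Generating functions were used in [5, 7], and their versions for subwords in [3, 4].
- Analytic continuation in the gap variable appears in [4] and in an argument of Narayanan included in [3].
- The choice of an aperiodic word is due to Robson [10], and was applied to traces in [3].
- Lemma 3 is a form of the classical Carleman–Goluzin–Krylov formula [1].

Besides the Chernoff and Hoeffding bounds, we quote one textbook inequality [8, Theorem 9.23]. If $Z$ is a real polynomial of degree at most $2$ in independent uniform signs, then
$$\Pr\big[\,|Z-\mathbb EZ|>t\sqrt{\operatorname{Var}Z}\,\big]\le e^{-t/e}\qquad(t\ge 2e).\tag{1}$$

## 2. Setup

Bits are $\pm1$, and $x_{>j}=x_{j+1}x_{j+2}\cdots$. Constants depend only on $q,q'$, and $n$ is large. Put
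$$L=\lceil\log_2n\rceil,\qquad h=\lceil L^{1/5}(\ln L)^{4/5}\rceil,\qquad \alpha=\frac{\ln L}{h},\qquad m=L^8 .$$
Then $\alpha=L^{-1/5+o(1)}$ and $\alpha^4\le h/L$. We will use $e^{O(h)}$ traces and time $ne^{O(h)}$.

**Padding.** The algorithm prepends $n$ random bits to the unknown string and appends infinitely many, generated as needed. It extends each trace by independently simulating the channel on these same bits. We may therefore assume that $x=x_1x_2\cdots$ is an infinite uniform string, that $x_1,\dots,x_n$ are known, and that we want $x_{n+1},\dots,x_{2n}$.

**The channel.** The channel repeatedly takes a fresh random bit (with probability $q'$) or the next input bit, and writes it with probability $p=1-q$. Ignore the rounds in which a fresh bit is not written. The trace $y$ is then produced by independent steps of three types:

- *delete* the next input bit, with probability $a=(1-q')q/(1-qq')$;
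- *insert* a uniform bit, with probability $b=q'p/(1-qq')$;
- *copy* the next input bit, with probability $c=1-a-b>0$.

Deleting or copying a bit *consumes* it. Let $T(i)$ be the number of bits written by the end of the step that consumes $x_i$, with $T(0)=0$. The increments of $T$ are i.i.d., with exponential tails and probability generating function
$$\phi(t)=\frac{a+ct}{1-bt}.$$
Let $\mu=\phi'(1)>0$ be their mean. For $|t|\le1$,
$$|\phi(t)|\le 1-c(1-|t|),\qquad \phi(t)=1-\mu(1-t)+O(|1-t|^2).\tag{2}$$
The first bound follows from $|\phi(t)|\le\phi(|t|)\le a+(1-a)|t|$, by convexity. The second is Taylor's theorem.

## 3. Two facts about random strings

**Lemma 1 (crude alignment).** *One can choose positions $\tau_m\le\dots\le\tau_{2n}$ in a trace $y$ with the following properties. The event $\{\tau_i=r\}$ is determined by $x_1,\dots,x_i$ and $y_1,\dots,y_r$. Let $J_i$ be the number of input bits consumed when $y_{\tau_i}$ has just been written. With probability $1-n^{-\omega(1)}$ over $x$ and the channel,*
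$$i-m\le J_i\le i\qquad\text{for all }m\le i\le 2n,$$
*and the positions are found in total time $nL^{O(1)}$.*

*Proof.* Let $\lambda=L^5$, put $y_r=0$ for $r\le0$, and define
$$Z(i,r)=\sum_{j=0}^{m-1}\ \sum_{\substack{j'\ge0\\|j'-\mu j|\le\lambda}}x_{i-j}\,y_{r-j'} .$$
Starting from $\tau_{m-1}=1$, let $\tau_i$ be the first $r\ge\tau_{i-1}$ with $Z(i,r)\ge pm/4$.

By Chernoff bounds, with probability $1-e^{-\Omega(L^2)}$ the following hold for all $m\le i\le2n$:

- $|T(i)-T(i-j)-\mu j|\le\lambda$ for $0\le j\le m$;
- at least $pm/2$ of the bits $x_{i-m+1},\dots,x_i$ are copied.

Condition on a sequence of step types with these properties. In particular, $T(2n)=O(n)$. The input bits and inserted bits are still independent uniform signs.

A term of $Z(i,r)$ has mean $1$ if $y_{r-j'}$ is the copy of $x_{i-j}$, and mean $0$ otherwise. A copied bit $x_{i-j}$ lands at position $T(i-j)$. Hence
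$$\mathbb EZ(i,T(i))\ge pm/2,\qquad \mathbb EZ(i,r)=0\quad\text{for }r<T(i)-2\lambda .$$
Moreover, $Z-\mathbb EZ$ is a sum of at most $m(2\lambda+1)$ products of two distinct signs, and each product appears at most twice. So $\operatorname{Var}Z=O(L^{13})$. By (1), $|Z-\mathbb EZ|<pm/4$ except with probability $e^{-\Omega(L^{3/2})}$.

Take a union bound over the $O(n^2)$ pairs $(i,r)$ with $r\le T(2n)$. Induction on $i$ then gives $T(i)-2\lambda\le\tau_i\le T(i)$. Since $T(i)-T(i-m)\ge\mu m-\lambda>2\lambda$, we have $T(i-m)<\tau_i\le T(i)$. Thus $i-m\le J_i\le i$. The scan evaluates $Z$ only $O(n)$ times. ∎

For fixed $x$, the step that writes $y_{\tau_i}$ is a stopping time. Therefore, **given $x$ and $J_i<\infty$, the suffix $y_{>\tau_i}$ is a trace of $x_{>J_i}$.**

Call a block of consecutive bits of $x$ *$R$-unique* if the same word does not occur in $x$ at any nonzero shift of absolute value at most $R$.

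**Lemma 2 (markers).** *Suppose $2R+1\le2^{s/8}$ and $Bs\ge16L$. Among any $B$ fixed disjoint blocks of length $s$, more than half are $R$-unique with probability at least $1-n^{-2}$.*

*Proof.* Otherwise we can assign shifts in $[-R,R]$ to the blocks, at least half of them nonzero, so that each block equals its shifted version. Fix one of the at most $(2R+1)^B$ assignments. The required equalities between distinct positions form a graph with at least $Bs/2$ non-isolated vertices. A spanning forest has at least $Bs/4$ edges, so the equalities hold with probability at most $2^{-Bs/4}$. The union bound gives $2^{Bs/8-Bs/4}\le n^{-2}$. ∎

## 4. An extrapolation formula, used twice

Let $\Gamma_\beta=\{\zeta:|\zeta|=1,\ |\arg\zeta|\le\beta\}$.

**Lemma 3 (extrapolation).** *Let $\beta,\varepsilon\in(0,1)$, and let $\zeta$ be uniform on $\Gamma_\beta$. There is an explicit function $\kappa$ on $\Gamma_\beta$, with $|\kappa|\le\varepsilon^{-2\pi/\beta}$, such that every $f$ analytic near the closed unit disc satisfies*
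$$\big|f(0)-\mathbb E[\kappa(\zeta)f(\zeta)]\big|\le\varepsilon\max_{|z|=1}|f(z)| .$$

*Proof.* The series
$$H(z)=1+2\sum_{j\ge1}\Big(\frac{\sin(j\beta/2)}{j\beta/2}\Big)^2z^j$$
converges uniformly on the closed disc. On the unit circle, its real part is the Fourier series of the tent function $\frac{2\pi}\beta\max(0,1-|\arg z|/\beta)$. So $g=\varepsilon^{1-H}$ satisfies $g(0)=1$, $|g|\le\varepsilon^{-2\pi/\beta}$ on $\Gamma_\beta$, and $|g|=\varepsilon$ on the rest of the circle.

The mean of $fg$ over the circle is $f(0)$. Discard the part outside $\Gamma_\beta$ and take $\kappa=(\beta/\pi)g$. ∎

### 4.1 Estimating occurrences of a pair of words

For nonempty words $u,w$, define
$$P_w(x;z)=\sum_{j\ge0}\mathbf 1[x_{>j}\text{ begins with }w]\,z^j,$$
$$\Phi_{u,w}(x;z_0,z)=\sum_{j\ge0}\mathbf 1[x_{>j}\text{ begins with }u]\,z_0^j\,P_w(x_{>j+|u|};z).$$

**Lemma 4.** *Let $\ell=|u|+|w|$, $0<\delta<1$ and $|t_0|,|t|\le1-\delta$. There is an explicit randomized statistic $Y$ of one trace such that, for every infinite input $x$,*
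$$|Y|\le(2^\ell/\delta)^{O(1)},\qquad\big|\mathbb EY-\Phi_{u,w}(x;\phi(t_0),\phi(t))\big|\le\delta .$$

*Proof.* On bounded Borel functions of infinite strings, with the supremum norm, define three operators of norm $1$:
$$(SF)(x)=F(x_{>1}),\qquad(XF)(x)=x_1F(x_{>1}),\qquad(KF)(x)=\mathbb E\,F(\text{trace of }x).$$
Conditioning on the first step of the channel gives
$$KS=aSKS+bK+cSK,\qquad KX=aSKX+cXK .$$
The second identity has no insertion term because an inserted bit has mean zero. With $K'=(1-aS)K$, the identities read $K'S=(b+cS)K$ and $K'X=cXK$. Hence, for any $|\eta|<1$,
$$K'(S-b)=(c+ab)SK,\qquad K'(1-\eta S)=(1-b\eta)(1-\phi(\eta)S)K .$$

For a bit $\sigma$, define
$$A_\sigma(z)=(1-zS)^{-1}\,\frac{S+\sigma X}2,\qquad
\tilde A_\sigma(\eta)=(1-b\eta)(1-\eta S)^{-1}\Big(\frac{S-b}{2(c+ab)}+\frac{\sigma X}{2c}\Big).$$
Their norms are at most $1/(1-|z|)$ and $3/(c(1-|\eta|))$, respectively. The identities above give
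$$K\tilde A_\sigma(\eta)=(1-\phi(\eta)S)^{-1}K'\Big(\frac{S-b}{2(c+ab)}+\frac{\sigma X}{2c}\Big)=A_\sigma(\phi(\eta))K.\tag{3}$$
Also $K1=1$. Thus a product of operators $\tilde A$, applied to the constant function $1$ and evaluated at the trace, is an unbiased estimator of the corresponding product of operators $A$, applied to $1$ and evaluated at $x$.

Put $z_0=\phi(t_0)$, $z=\phi(t)$ and $\rho=\phi(1/2)\in(0,1)$. Consider
$$f(\zeta)=\Big(A_{u_1}(z_0)A_{u_2}(\rho\zeta)\cdots A_{u_{|u|}}(\rho\zeta)\;A_{w_1}(z)A_{w_2}(\rho\zeta)\cdots A_{w_{|w|}}(\rho\zeta)\,1\Big)(x).$$
Since
$$(A_\sigma(z)F)(x)=\sum_{j\ge0}z^j\,\mathbf 1[x_{j+1}=\sigma]\,F(x_{>j+1}),$$
we have $f(0)=\Phi_{u,w}(x;z_0,z)$. The function $f$ is analytic for $|\zeta|<1/\rho$. By (2), on the unit circle it is bounded by $W=(c\delta)^{-2}(1-\rho)^{-\ell}$.

The Möbius map $\phi^{-1}$ sends $\rho$ to $1/2$. So there is a constant $\beta\in(0,1)$ with $|\phi^{-1}(\rho\zeta)|\le2/3$ on $\Gamma_\beta$. For $\zeta\in\Gamma_\beta$, identity (3) therefore gives an unbiased estimator $\tilde f(\zeta)$ of $f(\zeta)$, bounded by $(9/c)^\ell\delta^{-2}$.

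Apply Lemma 3 with this $\beta$ and $\varepsilon=\delta/W$. Take $Y=\kappa(\zeta)\tilde f(\zeta)$, with $\zeta$ independent of the trace. ∎

### 4.2 Reading one coefficient

Call a power series *sparse* if its coefficients lie in $\{0,1\}$ and any two ones are at least $h$ places apart.

**Lemma 5.** *There is an integer constant $C\ge1$ with the following property. For each integer $0\le d\le16L$ there is an explicit random pair $(t,\gamma)$, with $|t|=1-1/L$ and $|\gamma|\le2^{Ch}$, such that for every sparse $Q$,*
$$\operatorname{Re}\mathbb E\big[\gamma\,\phi(t)^dQ(\phi(t))\big]\ \begin{cases}\ge1-o(\alpha)&\text{if }Q(0)=1,\\ \le1-\alpha+o(\alpha)&\text{if }Q(0)=0.\end{cases}$$
*The error terms are uniform in $d$ and $Q$.*

*Proof.* Put $r=1-\alpha/\mu$ and
$$\psi(\zeta)=\frac{\zeta+r}{1+r\zeta},\qquad t(\zeta)=(1-1/L)\,\psi(\zeta).$$
The map $\psi$ preserves the unit disc and the unit circle. Take $\zeta$ and $\kappa$ from Lemma 3 with $\beta=\alpha$ and $\varepsilon=L^{-2}$. Set $t=t(\zeta)$ and $\gamma=\kappa(\zeta)\phi(t)^{-d}$.

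*The size of $\gamma$.* We have $|\kappa|\le L^{4\pi/\alpha}=e^{4\pi h}$. On $\Gamma_\alpha$,
$$|1-\psi(\zeta)|=\frac{(1-r)|1-\zeta|}{|1+r\zeta|}\le\frac{\alpha^2}\mu .$$
Since $\alpha^4\le h/L$, it follows that
$$\tfrac12|1-t|^2\le1-\operatorname{Re}t\le\tfrac1L+\tfrac12|1-\psi(\zeta)|^2=O(h/L).$$
By (2), $|\phi(t)|\ge\operatorname{Re}\phi(t)\ge1-O(h/L)$. As $d\le16L$, this gives $|\gamma|\le e^{O(h)}$.

*The expectation.* By (2), $f(\zeta)=Q(\phi(t(\zeta)))$ is analytic near the closed unit disc and bounded on it by $L/c$. By Lemma 3, the expectation in the statement equals $Q(z_*)+O(1/L)$, where
$$z_*=\phi(t(0))=1-\alpha+o(\alpha)\in(0,1).$$
If $Q(0)=1$, then $Q(z_*)\ge1$. If $Q(0)=0$, sparsity gives
$$Q(z_*)\le\frac{z_*}{1-z_*^h}=1-\alpha+o(\alpha),$$
because $z_*^h=L^{-1+o(1)}=o(\alpha)$. ∎

## 5. Proof of the theorem

With $C$ from Lemma 5, set
$$\delta=2^{-(C+1)h},\qquad R=\delta^{-2},\qquad s=24(C+1)h,\qquad B=\lceil16L/s\rceil .$$
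These values satisfy the hypotheses of Lemma 2, and $R\ge m$.

We recover $x_k$ for $k=n+1,\dots,2n$ in turn, reusing the same $N$ traces. We analyse each round as if it were given the true $x_1,\dots,x_{k-1}$. If all these rounds succeed, then by induction so does the algorithm.

### The word to look for

Let $v=x_{k-2h}\cdots x_{k-1}$. Choose a bit $\sigma$ so that $w=v\sigma$ has no period at most $h$. This is possible: if the extensions of $v$ by $+1$ and $-1$ had periods $j,j'\le h$ respectively, then
$$1=x_{k-j}=x_{k-j-j'}=x_{k-j'}=-1 .$$
Occurrences of $w$ in any string are therefore more than $h$ apart.

### The votes

Each of the $B$ consecutive blocks of length $s$ immediately preceding $v$ casts a vote for $x_k$. We output the majority.

Consider one such block $u=x_{i+1}\cdots x_{i+s}$, and note that $m\le i\le 2n$. Let $d<16L$ be the number of bits between $u$ and $v$. Write
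$$P(z):=P_w(x_{>i+s};z)=P_{<d}(z)+z^dQ(z),$$
where $P_{<d}$ consists of the terms of degree less than $d$. The polynomial $P_{<d}$ is known from $x_1,\dots,x_{k-1}$. The series $Q$ is sparse, and $Q(0)=\mathbf 1[x_k=\sigma]$.

For each trace $y$, independently:

1. Sample $(t,\gamma)$ from Lemma 5.
2. Apply Lemma 4 to the suffix $y_{>\tau_i}$, with $u,w,t,\delta$ and $t_0=1-\delta$, to obtain $Y$.
3. Set $U=\operatorname{Re}\big[\gamma\,(Y-P_{<d}(\phi(t)))\big]$.

The block votes $\sigma$ if the average of $U$ over the traces exceeds $1-\alpha/2$. Otherwise it votes $-\sigma$.

Since $|u|+|w|=O(h)$, there is a constant $C'$ with $|U|\le e^{C'h}$. We take $N=\lceil e^{(2C'+1)h}\rceil$, which is within the bound of the theorem.

### A unique block votes correctly

Fix $k$ and the block $u$. Condition on $x$ and on the value of $J_i$ in each trace, for this one index $i$. Suppose that $u$ is $R$-unique and that all these values lie in $[i-m,i]$. The suffixes $y_{>\tau_i}$ are then independent traces of the respective strings $x_{>J_i}$.

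Put $z_0=\phi(1-\delta)$ and $z=\phi(t)$. By (2), $c\delta\le1-z_0=O(\delta)$ and $|P_w(\,\cdot\,;z)|\le L/c$. In the sum defining $\Phi_{u,w}(x_{>J_i};z_0,z)$, the block $u$ itself contributes $z_0^{i-J_i}P(z)$. By uniqueness, every other nonzero term has index $j>R$. Hence
$$\big|\Phi_{u,w}(x_{>J_i};z_0,z)-P(z)\big|\le\frac Lc\Big(m(1-z_0)+\frac{z_0^R}{1-z_0}\Big)=O(Lm\delta),$$
where we used $z_0^R\le e^{-c/\delta}$. Thus the unknown shift $J_i$ affects only the error term.

Lemma 4 now gives, for every trace,
$$\mathbb EU=\operatorname{Re}\mathbb E\big[\gamma\,\phi(t)^dQ(\phi(t))\big]+O(2^{Ch}Lm\delta).$$
The error is $O(L^92^{-h})=o(\alpha)$. By Lemma 5, $\mathbb EU\ge1-o(\alpha)$ if $x_k=\sigma$, and $\mathbb EU\le1-\alpha+o(\alpha)$ otherwise.

By Hoeffding's inequality, the average of the $N$ values of $U$ is within $\alpha/4$ of its mean, except with probability at most
$$2\exp(-\alpha^2e^h/32)=n^{-\omega(1)}.$$
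Outside this event the vote is correct, even if each $U$ is computed only to within $1/L=o(\alpha)$.

### Success probability

Lemma 1 fails for some trace with probability $Nn^{-\omega(1)}$. Lemma 2 fails for some $k$ with probability at most $1/n$. The probability that some unique block, with all its $J_i$ in $[i-m,i]$, votes incorrectly is $nBn^{-\omega(1)}$. If none of these events occurs, every majority is correct. The total failure probability is $O(1/n)$.

### Running time

Alignment takes time $NnL^{O(1)}$, and there are $nBN$ values of $U$. We check that each can be computed to within $1/L$ in time $e^{O(h)}$.

Every operator $\tilde A_\sigma(\eta)$ that we use has $|\eta|\le1-\delta$. Truncating the series $(1-\eta S)^{-1}=\sum_j\eta^jS^j$ after $\delta^{-2}$ terms changes the operator by $O(\delta^{-1}e^{-1/\delta})=e^{-\omega(h)}$ in norm. The product of the $O(h)$ truncated operators reads only $O(h\delta^{-2})$ bits of the trace. We evaluate it from right to left, tabulating each partial product on the relevant suffixes.

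The series $H$ in Lemma 3 has tail $O(\beta^{-2}/j)$ after $j$ terms, so $e^{O(h)}$ terms suffice in both of its uses. After truncation, all factors and their derivatives in the two random angles are bounded by $e^{O(h)}$. So $h^{O(1)}$ bits of precision suffice for the sampling and the arithmetic.

With probability $1-n^{-\omega(1)}$, only $O(n)$ padding bits are needed and the total time is $ne^{O(h)}=n^{1+o(1)}$. We abort if this time bound is exceeded. This proves the theorem. ∎

## References

1. L. Aizenberg, *Carleman's Formulas in Complex Analysis*, Kluwer, 1993.
2. A. Burudgunte, P. Valiant and H. Wang, *Quasipolynomial trace reconstruction*, arXiv:2607.04073, 2026.
3. Z. Chase, *Separating words and trace reconstruction*, STOC 2021. See also *New upper bounds for trace reconstruction*, arXiv:2009.03296.
4. X. Chen, A. De, C. H. Lee, R. Servedio and S. Sinha, *Polynomial-time trace reconstruction in the smoothed complexity model*, SODA 2021; arXiv:2008.12386.
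5. A. De, R. O'Donnell and R. Servedio, *Optimal mean-based algorithms for trace reconstruction*, STOC 2017; arXiv:1612.03148.
6. N. Holden, R. Pemantle, Y. Peres and A. Zhai, *Subpolynomial trace reconstruction for random strings and arbitrary deletion probability*, Math. Stat. Learn. 2 (2019); arXiv:1801.04783.
7. F. Nazarov and Y. Peres, *Trace reconstruction with $\exp(O(n^{1/3}))$ samples*, STOC 2017; arXiv:1612.03599.
8. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
9. Y. Peres and A. Zhai, *Average-case reconstruction for the deletion channel: subpolynomially many traces suffice*, FOCS 2017; arXiv:1708.00854.
10. J. M. Robson, *Separating strings with small automata*, Inform. Process. Lett. 30 (1989), 209–214.
11. I. Rubinstein, *Average-case to (shifted) worst-case reduction for the trace reconstruction problem*, arXiv:2207.11489, 2022; ICALP 2023.
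12. I. Rubinstein, *The quasi-probability method and applications for trace reconstruction*, arXiv:2410.11980, 2024.
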